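# A short proof that Lusztig's canonical quotient is the group of the family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig proved that the finite group attached to a family of Weyl group representations is the canonical quotient of the component group of the corresponding special unipotent class. We give a shorter proof. For classical groups, the combinatorics reduces to the equality case of the rearrangement inequality. For exceptional groups, all families but three are handled at once by the fact that character values are algebraic integers.

## 1. Introduction

### The theorem

Let $G$ be a connected reductive group over an algebraically closed field whose characteristic is not a bad prime, and let $W$ be its Weyl group. Let $C$ be a unipotent class and $u\in C$. Write $A(u)$ for the component group of the centralizer of $u$, and $e_C$ for the dimension of the Springer fibre $\mathcal B_u$. The Springer correspondence, normalized as in [L2], gives

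$$H^{2e_C}(\mathcal B_u)=\bigoplus_{E\in \mathrm{Irr}_C}E\otimes V_E .$$

The sets $\mathrm{Irr}_C$ partition $\mathrm{Irr}\,W$. For $E\in\mathrm{Irr}_C$, the $V_E$ are pairwise non-isomorphic irreducible $A(u)$-modules. Exactly one of them is trivial, and we call the corresponding representation $E_C$.

Suppose that $C$ is special, and let $\mathcal F$ be the family containing $E_C$. The *canonical quotient* is

$$\bar A(u)=A(u)\Big/\bigcap_{E\in \mathcal F\cap\mathrm{Irr}_C}\ker V_E .$$

For a finite group $\Gamma$, let $M(\Gamma)$ be the set of conjugacy classes of pairs $(g,\sigma)$ with $g\in\Gamma$ and $\sigma\in\mathrm{Irr}\,Z_\Gamma(g)$. It carries the Fourier pairing $\{\,,\}$ of [L1, Ch. 4]. We need two cases of the formula for this pairing:

$$\{(1,1),(g,\sigma)\}=\dim\sigma/|Z_\Gamma(g)|, \tag{1}$$

$$\{(g,\sigma),(h,\tau)\}=\sigma(h)\tau(g)/|\Gamma|\quad\text{if $\Gamma$ is an elementary abelian 2-group}. \tag{2}$$

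In [L1, Ch. 4], Lusztig attaches to $\mathcal F$ a set with a pairing, $\mathbf X_{\mathcal F}=M(\mathcal G_{\mathcal F})$, and an injection $\kappa:\mathcal F\to\mathbf X_{\mathcal F}$. These are defined type by type.

**Theorem** ([L6, Theorem 0.4]). *There is a canonical identification $\mathbf X_{\mathcal F}=M(\bar A(u))$ under which the pairings coincide. Hence $\mathcal G_{\mathcal F}$ can be taken to be $\bar A(u)$.*

### Previous work

The theorem was stated without proof in [L1, (13.1.3)] and proved in [L6]. That proof treats symplectic and orthogonal groups separately. Each requires an induction with a four-way case distinction, followed by an analysis of intervals in symbols. The exceptional groups are treated by tabulating all 112 special classes.

Sommers [So] gave another description of $\bar A(u)$. Achar and Sage [AS] compared $\kappa$ with the Springer correspondence on whole special pieces, using type-by-type combinatorics and tables. Losev and Ostrik [LO] related $\bar A(u)$ to cell categories through finite W-algebras. Building on their work, Reeves [Re] gave a uniform classification of unipotent representations in terms of a categorically defined group, but left open the comparison with Lusztig's families. I know of no simpler proof of the theorem than that of [L6].

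### What is new

1. Types $B$, $C$, $D$ are treated together, with no induction and no analysis of intervals. The key step, Lemma 1, is a comparison of sums of squares.
2. In the exceptional types, three lines of data and an integrality argument replace the table of 112 classes. The argument explains why the two groups have the same order.

The inputs are the definition of $\mathbf X_{\mathcal F}$, the known Springer correspondence, and two standard theorems on characters of finite reductive groups. They are stated below, and none of them involves both families and unipotent classes, apart from the three lines of data. The proof uses no result of [L6] and no theorem on unipotent supports.

The swaps in Proposition 2(b) and the final use of two Lagrangian subspaces are as in [L6]. The link between denominators of character degrees and character values on a unipotent class is familiar from [L5] and [GM].

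### Reductions

The map $A_G(u)\to A_{G_{\rm ad}}(u)$ is surjective, and the action on $H^*(\mathcal B_u)$ factors through it. So $\bar A(u)$ depends only on the adjoint group. All the objects in the theorem are compatible with direct products. It therefore suffices to treat one almost simple group of each type.

If $|\mathcal F|=1$, then $\mathbf X_{\mathcal F}$ is a point and $\bar A(u)=1$ by definition. This covers type $A$. **From now on, $|\mathcal F|>1$.**

## 2. Classical groups

For finite sequences, write $x\sim y$ if $x$ is a rearrangement of $y$. The following is a form of the equality case of the rearrangement inequality [HLP, §10.2].

**Lemma 1.** *Let $a=(a_0,\dots,a_N)$ and $d=(d_0,\dots,d_N)$ be weakly increasing sequences of non-negative integers. If $x\sim a$ and $x+d\sim a+d$, then $x$ is obtained from $a$ by permuting entries within the level sets of $d$.*

*Proof.* We have $\sum x_i^2=\sum a_i^2$ and $\sum(x_i+d_i)^2=\sum(a_i+d_i)^2$. Hence

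$$0=\sum_i d_i(a_i-x_i)=\sum_{k\ge1}\ \sum_{i:\,d_i\ge k}(a_i-x_i).$$

The $a_i$ with $d_i\ge k$ are the largest entries of $a$. So each inner sum is non-negative, and it vanishes only if $(x_i)_{d_i\ge k}\sim(a_i)_{d_i\ge k}$. This relation therefore holds for every $k\ge0$. Comparing $k$ with $k+1$ proves the lemma. ∎

### The standard descriptions

Let $G$ be $Sp_{2n}$ ($n\ge2$), $SO_{2n+1}$ ($n\ge3$) or $SO_{2n}$ ($n\ge4$). Put $\epsilon=1$ in type $C$, and $\epsilon=0$ in types $B$ and $D$. Fix a large integer $N$, even in types $B,C$ and odd in type $D$. Set

$$d_i=\lfloor (i+\epsilon)/2\rfloor\qquad(0\le i\le N).$$

Let $\mathcal P$ be the $\mathbb F_2$-vector space of finite subsets of $\mathbb N$, with symmetric difference as addition.

A *symbol* is a sequence $x\in\mathbb N^{N+1}$ with $x_i<x_{i+2}$ and $\sum_i(x_i-\lfloor i/2\rfloor)=n$. Its two *rows* consist of the entries in even positions and in odd positions. For any sequence $y$ with $y_i<y_{i+2}$, we denote the odd row by

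$$\ell(y)=\{y_1,y_3,\dots\}=\sum_{i\text{ odd}}\{y_i\}\in\mathcal P .$$

Symbols parametrize $\mathrm{Irr}\,W$, and we write $x\mapsto E(x)$. In type $D$, interchanging the rows does not change $E(x)$. Also in type $D$, a symbol with equal rows labels two representations. Each of these is a family by itself, so such symbols do not concern us.

**(F) Families** [L1, 4.5, 4.6]. We have $E_C=E(a)$ for a weakly increasing symbol $a$. The symbols of the members of $\mathcal F$ are the symbols $x\sim a$.

Let $Z=\{z_0<\dots<z_m\}$ be the set of entries occurring exactly once in $a$. Let $\mathcal P_{\rm ev}(Z)$ be the space of its subsets of even size. Then $\mathbf X_{\mathcal F}$ is $\mathcal P_{\rm ev}(Z)$ in types $B,C$, and $\mathcal P_{\rm ev}(Z)/\{\emptyset,Z\}$ in type $D$. The form $\langle v,w\rangle=|v\cap w|\bmod 2$ is nondegenerate on $\mathbf X_{\mathcal F}$, and

$$\{v,w\}=|\mathbf X_{\mathcal F}|^{-1/2}(-1)^{\langle v,w\rangle}.$$

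Finally, $\kappa(E(x))$ is the class of $v(x):=\ell(x)+\ell(a)\in\mathcal P_{\rm ev}(Z)$.

**(S) Springer correspondence** [L2, §§11–13]. The group $A(u)$ is an elementary abelian 2-group. For a symbol $x\sim a$, we have $E(x)\in\mathrm{Irr}_C$ if and only if $x+d\sim a+d$. There is a homomorphism $\chi$ from $\mathcal P$ to the character group $A(u)^\wedge$ such that, for all these $x$,

$$V_{E(x)}=\chi\big(\ell(x+d)+\ell(a+d)\big).$$

In [L2] the last assertion is phrased as follows. Certain disjoint sets $I$ of entries of $a+d$, called intervals, carry characters $\chi_I$ of $A(u)$. The entries that change rows form a union of intervals, and $V_{E(x)}$ is the product of the corresponding $\chi_I$. To obtain $\chi$, send $\{\min I\}$ to $\chi_I$ and every other singleton to $1$. We will use only that $\chi$ is a homomorphism.

### Proof of the theorem

The sets $w_s=\{z_s,z_{s+1}\}$, for $0\le s<m$, form a basis of $\mathcal P_{\rm ev}(Z)$. Put

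$$J=\{s:\ 0\le s<m,\ s\equiv\epsilon \bmod 2\},\qquad U=\mathrm{span}\{w_s:s\in J\}.$$

**Proposition 2.**

(a) *If $x\sim a$ is a symbol with $E(x)\in\mathrm{Irr}_C$, then $v(x)\in U$.*

(b) *Each $v\in U$ equals $v(x)$ for a unique symbol $x\sim a$. For this symbol $E(x)\in\mathrm{Irr}_C$, and $v\mapsto V_{E(x)}$ is a homomorphism $U\to A(u)^\wedge$.*

*Proof.* Call the level sets of $d$ *columns*. They are the pairs $\{i,i+1\}$ with $i\equiv\epsilon\bmod2$, and at most one leftover singleton. Let $i_s$ be the position of $z_s$ in $a$. Every entry outside $Z$ occurs exactly twice, so $i_s\equiv s\bmod 2$.

(a) By (S) and Lemma 1, $x$ is obtained from $a$ by permuting entries within columns. Let $0\le s\le m$ with $s\equiv\epsilon\bmod 2$. A column begins at $i_s$, so the entries smaller than $z_s$ occupy the positions $0,\dots,i_s-1$ in both $x$ and $a$. Thus $\ell(x)$ and $\ell(a)$ have equally many elements smaller than $z_s$. Hence $v(x)$ has an even number of such elements.

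Cut the list $z_0,\dots,z_m$ just before each such $z_s$. Since $|v(x)|$ is also even, $v(x)$ meets every piece in an even number of elements. The pieces are the $w_s$ with $s\in J$, and at most one singleton. So $v(x)\in U$.

(b) A symbol $x\sim a$ is determined by $\ell(x)$, which gives uniqueness. For $s\in J$, the segments $[i_s,i_{s+1}]$ are disjoint, and each is a union of columns. On such a segment $a$ reads

$$(z_s,y_1\mid y_1,y_2\mid\cdots\mid y_t,z_{s+1}),\qquad z_s<y_1<\dots<y_t<z_{s+1}.$$

Here bars separate the columns, and for $t=0$ there is one column $(z_s,z_{s+1})$.

Given $v=\sum_{s\in T}w_s$ with $T\subset J$, swap the two entries in every column of the segments with $s\in T$. On each of these segments, this interchanges the partial rows $(z_s,y_1,\dots,y_t)$ and $(y_1,\dots,y_t,z_{s+1})$. All earlier entries are smaller than $z_s$, and all later ones are larger than $z_{s+1}$. So the result $x$ is a symbol, and $v(x)=v$.

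Since $d$ is constant on columns, the same swaps turn $a+d$ into $x+d$. Hence $E(x)\in\mathrm{Irr}_C$, and

$$\ell(x+d)+\ell(a+d)=\sum_{s\in T}\ \sum_{i=i_s}^{i_{s+1}}\{a_i+d_i\}.$$

The right side is linear in $v$. Applying $\chi$ finishes the proof. ∎

Let $L$ be the image of $U$ in $\mathbf X_{\mathcal F}$. By Proposition 2, $\kappa$ maps $\mathcal F\cap\mathrm{Irr}_C$ bijectively onto $L$, and $\kappa(E)\mapsto V_E$ is a homomorphism $L\to A(u)^\wedge$. It is injective because the $V_E$ are distinct. Any subgroup of $A(u)^\wedge$ is the character group of the quotient of $A(u)$ by its common kernel. Therefore

$$L=\bar A(u)^\wedge .$$

Let $L'$ be the image of $\mathrm{span}\{w_s:s\notin J\}$. Distinct $w_s$ with indices of equal parity are disjoint, so $L$ and $L'$ are isotropic. They span the nondegenerate space $\mathbf X_{\mathcal F}$. Hence they are complementary, and the form identifies $L'$ with $L^\wedge=\bar A(u)$. Thus

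$$\mathbf X_{\mathcal F}=L'\oplus L=\bar A(u)\times\bar A(u)^\wedge=M(\bar A(u)).$$

For $g,h\in L'$ and $\sigma,\tau\in L$, the pairing of (F) is

$$\{g+\sigma,h+\tau\}=|L|^{-1}(-1)^{\langle\sigma,h\rangle+\langle g,\tau\rangle}=\sigma(h)\tau(g)/|\bar A(u)|,$$

which is (2).

The only choice made was $N$. Replacing $N$ by $N+2$ merely shifts $Z$ by $1$, so the identification is canonical. It is the same identification as in [L6]. This proves the theorem for classical groups. ∎

## 3. Exceptional groups

Let $G$ be adjoint of exceptional type. Then $\mathcal G_{\mathcal F}=S_n$ with $2\le n\le5$, and $\kappa(E_C)=(1,1)$ [L1, 4.8–4.13]. All automorphisms of these groups are inner, so they act trivially on $M(S_n)$. Any isomorphism $\bar A(u)\cong\mathcal G_{\mathcal F}$ therefore gives the same pairing-preserving identification $M(\bar A(u))=\mathbf X_{\mathcal F}$. It remains to show that the two groups are isomorphic.

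### Three families

With three exceptions, the component group of a unipotent class is $1$, $S_2$ or $S_3$, and all its irreducible representations occur in the Springer correspondence [Ca, §§13.1, 13.3], [Sp]. The exceptions are these.

| Class | $A(u)$ | $\mathrm{Irr}_C$ | The $V_E$, as partitions |
|---|---|---|---|
| $G_2(a_1)$ | $S_3$ | $\phi_{2,1},\ \phi'_{1,3}$ | $3,\ 21$ |
| $F_4(a_3)$ | $S_4$ | $12_1,\ 9_3,\ 6_2,\ 1_3$ | $4,\ 31,\ 2^2,\ 21^2$ |
| $E_8(a_7)$ | $S_5$ | $4480_{16},\ 5670_{18},\ 4536_{18},\ 1680_{22},\ 1400_{20},\ 70_{32}$ | $5,\ 41,\ 32,\ 31^2,\ 2^21,\ 21^3$ |

For $F_4$ we use the names of [L1, 4.10]. In type $E$, the name $d_b$ stands for $\phi_{d,b}$ of [Ca].

In each line, the listed representations lie in a single family. Its special member is listed first, and its group is $S_3$, $S_4$, $S_5$ respectively [L1, 4.8, 4.10, 4.13]. The representation $(n-1,1)$ of $S_n$ is faithful, so $\bar A(u)=A(u)\cong\mathcal G_{\mathcal F}$ for these three families.

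### All other families

Now let $\mathcal F$ be any other family. For $E\in\mathcal F$, put $c_E=\{(1,1),\kappa(E)\}$. Since $\mathcal G_{\mathcal F}\neq1$, all its centralizers are nontrivial. So in (1) the numerator is a proper divisor of the denominator, and we get

$$0<c_E\le\tfrac12,\qquad 120\,c_E\in\mathbb Z,\qquad c_{E_C}=1/|\mathcal G_{\mathcal F}|. \tag{3}$$

Among the unipotent classes $D$ with $\mathcal F\cap\mathrm{Irr}_D\ne\emptyset$, choose one with $e_D$ minimal. Let $A$ be its component group. We will see that $D=C$. Since $\mathcal F$ is not one of the three families above, $D$ is not one of the three classes above.

**Proposition 3.** *The class function $\varphi(g)=\sum_{E\in\mathcal F\cap\mathrm{Irr}_D}c_E\,\mathrm{tr}(g,V_E)$ on $A$ takes integer values.*

*Proof.* The unipotent classes, their component groups and the Springer correspondence are the same in all good characteristics and in characteristic $0$ [Ca], [Sp]. So we may take $G$ split over $\mathbb F_q$, where $q$ is a sufficiently divisible power of a large prime.

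For each unipotent class $O$, the $G(\mathbb F_q)$-classes in $O(\mathbb F_q)$ then have representatives $u_g$, indexed by the conjugacy classes of elements $g$ of its component group. For $E\in\mathrm{Irr}_O$, let $Y_E$ be the class function on $G(\mathbb F_q)$ that vanishes outside $O$ and satisfies $Y_E(u_g)=\mathrm{tr}(g,V_E)$.

Let $R_T(\theta)$ denote the Deligne–Lusztig characters [DL]. The functions $R_E=|W|^{-1}\sum_w\mathrm{tr}(w,E)R_{T_w}(1)$ form an orthonormal basis of the span of the $R_T(1)$. We use two standard theorems.

* **Multiplicities** [L1, Theorem 4.23]. There is a class function $\rho$, equal up to sign to a unipotent character, such that $\langle\rho,R_E\rangle=c_E$ for $E\in\mathcal F$ and $\langle\rho,R_E\rangle=0$ for $E\notin\mathcal F$.
* **Green functions** ([L3, §24], [L4]; stated in this form in [Ge, §§2–3]). For $E\in\mathrm{Irr}_O$, the restriction of $R_E$ to the unipotent elements is $q^{e_O}Y_E$ plus a linear combination of functions $Y_{E'}$ with $E'\in\mathrm{Irr}_{O'}$ and $e_{O'}>e_O$.

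Put $\rho'=\rho-\sum_{E\in\mathcal F}c_ER_E$. By the first theorem, $\rho'$ is orthogonal to every $R_T(1)$. It is a combination of unipotent characters, so it is also orthogonal to every $R_T(\theta)$ with $\theta\ne1$.

By the character formula [DL, 4.2], the average of $R_T(\theta)$ over $\theta$ is the restriction of $R_T(1)$ to the unipotent elements, extended by zero. By the triangularity in the second theorem, each $Y_E$ is a combination of these restrictions. Hence $\rho'$ is orthogonal to every $Y_E$.

All irreducible representations of $A$ occur in the Springer correspondence. So the $Y_E$ with $E\in\mathrm{Irr}_D$ span the class functions supported on $D(\mathbb F_q)$, and $\rho'$ vanishes there. By the minimality of $e_D$, each $R_E$ with $E\in\mathcal F\setminus\mathrm{Irr}_D$ also vanishes there. Thus, for $u_g\in D(\mathbb F_q)$,

$$\rho(u_g)=q^{e_D}\varphi(g).$$

The left side is an algebraic integer. By (3), $120\,\varphi(g)\in\mathbb Z$. Since $q$ is prime to $120$, we get $\varphi(g)\in\mathbb Z$. ∎

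Regard $A$ as a quotient of $S_3$, and write

$$\varphi=\alpha\cdot1+\beta\cdot r+\gamma\cdot\mathrm{sgn},$$

where $r$ is the irreducible character of degree $2$. Each coefficient is either $0$ or a single $c_E$. So $\alpha,\beta,\gamma$ lie in $[0,\frac12]$, and they are not all zero. Proposition 3 says that

$$\alpha+2\beta+\gamma,\qquad \alpha-\gamma,\qquad \alpha-\beta+\gamma$$

are integers. Hence $\alpha=\gamma$, $3\beta\in\mathbb Z$ and $2\alpha-\beta\in\mathbb Z$. The only solutions are

$$(\alpha,\beta,\gamma)=(\tfrac12,0,\tfrac12)\quad\text{and}\quad(\alpha,\beta,\gamma)=(\tfrac16,\tfrac13,\tfrac16). \tag{4}$$

In both cases $\alpha\ne0$, so $E_D\in\mathcal F$.

Let $b_E$ be the lowest degree in which $E$ occurs in the symmetric algebra of the reflection representation. The special representation is the unique member of its family with minimal $b_E$ [L1, Ch. 4]. Also $b_{E_O}=e_O$ for every unipotent class $O$ [BM]. Now

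$$b_{E_D}=e_D\le e_C=b_{E_C},$$

so $E_D=E_C$ and $D=C$. By (3), it follows that $\alpha=1/|\mathcal G_{\mathcal F}|$.

In the first case of (4), $\mathcal G_{\mathcal F}=S_2$. The $V_E$ with $E\in\mathcal F\cap\mathrm{Irr}_C$ are $1$ and $\mathrm{sgn}$, so $\bar A(u)=S_2$.

In the second case, $\mathcal G_{\mathcal F}=S_3$. The $V_E$ include the faithful representation $r$, so $\bar A(u)=S_3$.

This completes the proof of the theorem. ∎

## Appendix: the labels

This appendix is not needed for the theorem. Lusztig also records the following complement [L6, Corollary 0.5]:

> $\mathcal F\cap\mathrm{Irr}_C$ consists of those $E\in\mathcal F$ for which $\kappa(E)$ has the form $(1,\sigma)$, and for these $E$ we have $\sigma=V_E$.

This is trivial when $|\mathcal F|=1$. For classical groups, it is the identification $\kappa(\mathcal F\cap\mathrm{Irr}_C)=L=\bar A(u)^\wedge$ proved in Section 2.

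For exceptional groups, it depends on labelling conventions that the pairing does not detect. For example, interchanging $(1,\mathrm{sgn})$ and $(g,1)$, with $g\ne1$, preserves the pairing on $M(S_2)$. So the labels must be read from [L1, 4.8–4.13], and we claim nothing new for this comparison.

For the three families in the table of Section 3, the members labelled $(1,\sigma)$ are those in the table, with $\sigma=V_E$. For the other families with $|\mathcal F|>1$, they are listed below (compare [L6, 3.5–3.8]). The order is $\sigma=1,\mathrm{sgn}$ or $\sigma=1,r,\mathrm{sgn}$.

* $F_4$: $(4_2,2_3)$, $(4_5,2_2)$.
* $E_6$: $(30_3,15_5)$, $(30_{15},15_{17})$, $(80_7,90_8,20_{10})$.
* $E_7$: $(56_3,21_6)$, $(120_4,105_5)$, $(405_8,189_{10})$, $(420_{10},336_{11})$, $(512_{11},512_{12})$, $(420_{13},336_{14})$, $(405_{15},189_{17})$, $(120_{25},105_{26})$, $(56_{30},21_{33})$, $(315_7,280_9,35_{13})$, $(315_{16},280_{18},35_{22})$.
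* $E_8$: $(112_3,28_8)$, $(210_4,160_7)$, $(700_6,300_8)$, $(2240_{10},840_{13})$, $(2268_{10},1296_{13})$, $(4096_{11},4096_{12})$, $(4200_{12},3360_{13})$, $(2800_{13},2100_{16})$, $(5600_{15},2400_{17})$, $(5600_{21},2400_{23})$, $(4200_{24},3360_{25})$, $(2800_{25},2100_{28})$, $(4096_{26},4096_{27})$, $(2240_{28},840_{31})$, $(2268_{30},1296_{33})$, $(700_{42},300_{44})$, $(210_{52},160_{55})$, $(112_{63},28_{68})$, $(1400_7,1008_9,56_{19})$, $(1400_8,1575_{10},350_{14})$, $(1400_{32},1575_{34},350_{38})$, $(1400_{37},1008_{39},56_{49})$.

In the Springer tables, each tuple is the whole of $\mathrm{Irr}_C$, with the $V_E$ in the same order, except for $(2240_{10},840_{13})$. There $A(u)=S_3$, the two listed members have $V_E=1,\mathrm{sgn}$, and the third member $175_{12}$ lies in another family. This gives the complement. The same comparison is an independent check on Section 3 that uses no character theory of $G(\mathbb F_q)$.
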